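\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\renewcommand{\hat}{\widehat}

\title[A two-particle proof of the KPZ limit]{A two-particle proof of the KPZ equation limit of sticky Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K37, 60H15; Secondary 60G57}
\keywords{KPZ equation, stochastic heat equation, Howitt--Warren flow, Tanaka formula}

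\begin{document}

\begin{abstract}
Das, Drillick and Parekh proved that the quenched law of a particle in a Howitt--Warren flow, tilted to the moderate deviation regime, converges to the multiplicative stochastic heat equation. We give a short proof that involves only the one- and two-point motions. It rests on a Tanaka formula for the product of the tilted measure with itself. This one identity yields a second moment bound, tightness, a density for the limit, and the limiting quadratic variation. We obtain convergence as continuous processes of finite measures. This implies the original theorem, removes its spatial weights, and improves its fixed-time H\"older exponent from $\gamma<-2$ to the optimal $\gamma<-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
Let a particle diffuse in a random medium that is refreshed in time. The quenched probability of finding it at distance of order $t^{3/4}$ at a large time $t$ was predicted in \cite{LDT17,BLD20} to fluctuate according to the KPZ equation. The Cole--Hopf solution of that equation is $\log\Z$, where $\Z$ solves the stochastic heat equation
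\begin{equation}\label{she}\tag{SHE}
\partial_t\Z=\tfrac12\partial_x^2\Z+\sigma^{1/2}\Z\xi,\qquad \Z_0=\delta_0,
\end{equation}
driven by a space-time white noise $\xi$. Das, Drillick and Parekh \cite{DDP24a} proved the prediction for Howitt--Warren flows. The purpose of this paper is to derive their main theorem directly from the martingale problem for two sticky Brownian motions.

We use the following standard facts about \eqref{she}; see \cite{BC95,CD14,CD15}. Let $p_t$ be the standard heat kernel. Given a white noise $W$ on a filtered probability space, there is a predictable field $\Z$, continuous on $(0,\infty)\times\R$, such that
\begin{equation}\label{mild}
\Z_t(x)=p_t(x)+\sigma^{1/2}\int_0^t\!\int_\R p_{t-s}(x-y)\Z_s(y)\,W(ds,dy),
\end{equation}
and $\Ex[\Z_t(x)^2]\le C_T\,p_t(x)^2$ for $t\le T$. It is given by a chaos series, so its law does not depend on the probability space.

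\subsection{The model}
A stochastic flow of kernels \cite{LJR04} is a family $(K_{s,t})_{s\le t}$ of random probability kernels on $\R$ with $K_{s,s}(x,\cdot)=\delta_x$, which satisfies the Chapman--Kolmogorov equation almost surely, is stationary in time, and is independent over disjoint time intervals. Its $k$-point motion is the Markov process on $\R^k$ with transition kernel
\[
P^{(k)}_t(\mathbf x,d\mathbf y)=\Ex\big[K_{0,t}(x_1,dy_1)\cdots K_{0,t}(x_k,dy_k)\big].
\]
Howitt and Warren \cite{HW09} associate such a flow to each finite measure $\nu$ on $[0,1]$, called its characteristic measure; see also \cite{SSS14}. We assume $\nu([0,1])>0$, normalize as in \cite[Definition 1.2]{DDP24a}, and put
\[
\sigma:=\frac1{2\nu([0,1])}.
\]
We need only the following part of the definition. The one-point motion is a standard Brownian motion. The two-point motion $(X,Y)$ is a continuous martingale with
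\begin{equation}\label{cov}
\langle X\rangle_t=\langle Y\rangle_t=t,\qquad \langle X,Y\rangle_t=V_t:=\int_0^t\ind_{\{X_s=Y_s\}}\,ds,
\end{equation}
and
\begin{equation}\label{sticky}
|X_t-Y_t|-\tfrac2\sigma V_t\quad\text{is a martingale.}
\end{equation}

\subsection{Main result}
For $N\ge1$ and $t\ge0$, define a random finite measure $\X^N_t$ by
\begin{equation}\label{field}
\X^N_t(\phi):=\int_\R e^{N^{-1/4}u-\frac t2N^{1/2}}\phi\big(N^{-1/2}(u-N^{3/4}t)\big)\,K_{0,Nt}(0,du).
\end{equation}
Let $\M$ be the space of finite nonnegative measures on $\R$ with the topology of weak convergence. It is complete and separable under the metric
\[
d(\mu,\mu'):=\sup\{|\mu(\phi)-\mu'(\phi)|:\|\phi\|_\infty+\operatorname{Lip}(\phi)\le1\}.
\]
We identify $\Z_t$ with the measure $\Z_t(x)dx$ for $t>0$.

We also recall the H\"older spaces of \cite{DDP24a}. For $\alpha<0$ let $B_\alpha$ be the set of smooth functions (on $\R$ or $\R^2$) that are supported in the unit ball and have $C^{-\lfloor\alpha\rfloor}$ norm less than $1$. Write $\Lambda_T=[0,T]\times\R$ and
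\[
S^\ell_x\phi(y)=\ell^{-1}\phi\big(\tfrac{x-y}{\ell}\big),\qquad
S^\ell_{(t,x)}\varphi(s,y)=\ell^{-3}\varphi\big(\tfrac{t-s}{\ell^2},\tfrac{x-y}{\ell}\big).
\]
Then $C^{\alpha,\tau}(\R)$ and $C^{\alpha,\tau}_{\mathfrak s}(\Lambda_T)$ are the closures of the smooth compactly supported functions on $\R$ and on $\Lambda_T$ under the respective norms
\[
\sup_{x\in\R,\ \ell\in(0,1],\ \phi\in B_\alpha}\frac{(f,S^\ell_x\phi)}{(1+x^2)^\tau\ell^\alpha},
\qquad
\sup_{(t,x)\in\Lambda_T,\ \ell\in(0,1],\ \varphi\in B_\alpha}\frac{(f,S^\ell_{(t,x)}\varphi)}{(1+x^2)^\tau\ell^\alpha}.
\]
A path $\mu$ in $\M$ acts on space-time test functions by $(\mu,\varphi)=\int_0^T\mu_t(\varphi(t,\cdot))dt$.

\begin{thm}[Weak convergence]\label{main}
Fix $T>0$ and $\tau\ge0$. A modification of $\X^N$ takes values in each of the following spaces:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C([0,T],\M)$;
\item $C([0,T],C^{\gamma,\tau}(\R))$, for any $\gamma<-1$;
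\item $C^{\alpha,\tau}_{\mathfrak s}(\Lambda_T)$, for any $\alpha<-1$.
\end{enumerate}
In each of them, $\{\X^N\}_{N\ge1}$ is tight and converges in law to the solution $\Z$ of \eqref{she} with $\sigma=1/(2\nu([0,1]))$. In particular, the limit is concentrated on $C((0,T],C(\R))$.
\end{thm}

\begin{rk}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The main theorem of \cite{DDP24a}, numbered 1.4 there, consists of part (c) with $\tau>1$ and part (b) with $\tau>1$ and $\gamma<-2$. Remark 1.5 there anticipates that neither restriction is needed.
\item The range $\gamma<-1$ is optimal, because $\X^N_0=\delta_0$ is not in $C^{\gamma,\tau}(\R)$ for $\gamma\ge-1$. Indeed, $\ell\,(\delta_0-f,S^\ell_0\phi)\to\phi(0)$ as $\ell\to0$ for every $f\in C_c^\infty(\R)$.
\item We do not revisit the other results of \cite{DDP24a}, on moments, tail probabilities and extremal particles.
\end{enumerate}
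\end{rk}

\subsection{Comparison with earlier proofs}
The proof in \cite{DDP24a} follows the martingale method of Konno and Shiga \cite{KS88} and Bertini and Giacomin \cite{BG97}, as does ours. To carry it out, the authors apply a Girsanov transform to the $k$-point motions for all $k$ and prove that intersection times converge to local times. They identify the quadratic variation by a four-particle computation with Brownian bridges, and obtain regularity from Schauder estimates. A separate argument recovers the initial condition. This strategy was extended to random walks in \cite{DDP24b} and to a general class of flows in \cite{Par24a}.

The shortest previous route to limits of this type that we know is due to Parekh \cite{Par24b}. Building on Tsai's characterization of the stochastic heat flow by four moments \cite{Tsa24}, he characterizes the propagators of \eqref{she} by independence, a composition rule and finitely many moments. One must then compute the limits of these moments from the tilted $k$-point motions, and the outcome is convergence of finite-dimensional laws. Tightness of paths requires further work. See \cite{DPS26} for a recent application with convergence in a measure-valued path space.

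The proof below uses no third particle, no change of measure and no limit theorem for local times. The only moment of the field that we bound uniformly in $N$ is the second, and we never compute its limit.

\subsection{Proof idea}
As observed in \cite[Lemma 4.3]{DDP24a}, $\X^N$ solves a heat equation forced by a martingale. The quadratic variation $Q^N$ of this martingale is $N^{1/2}$ times the time integral of $\X^N_t\otimes\X^N_t$ restricted to the diagonal. The difficulty is to compare $Q^N$ with a continuous functional of $\X^N$. To do so we test $\X^N_t\otimes\X^N_t$ against $h_\e(x-y)$, where
\begin{equation}\label{h}
h_\e(z):=\tfrac\e2\big(1-e^{-|z|/\e}\big),\qquad \rho_\e(z):=\tfrac1{2\e}e^{-|z|/\e},\qquad\text{so that}\quad h_\e''=\delta_0-\rho_\e .
\end{equation}
By \eqref{sticky}, the term $\delta_0$ produces the drift $\sigma^{-1}Q^N$. The term $\rho_\e$ produces a mollified square of $\X^N$. Since $0\le h_\e\le\e/2$, these two drifts nearly cancel. Proposition \ref{key} expresses this as an exact identity for every $N$ and $\e$. We use it three times:
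\begin{itemize}
\item with $\e=1/\sigma$, to bound the second moment of the total mass;
\item with $\e=\sqrt\delta$, to bound increments over time $\delta$;
\item with $N\to\infty$ and then $\e\to0$, to identify the limit.
\end{itemize}

The device has well-known relatives. Tanaka formulas for products of measure-valued processes were used by Barlow, Evans and Perkins \cite{BEP91} to study collision local times. Adding a small corrector to remove a singular drift is the perturbed test function method \cite{PSV77}, and two-particle correctors appear in the study of coagulating Brownian particles \cite{HR07,FH21}. In \cite{DDP24a}, Tanaka's formula is applied to the particles, to identify their limiting local times. The new step here is to apply it to the field itself.

\subsection*{Organization}
Section \ref{s:mart} constructs the martingales of the field. Section \ref{s:tanaka} proves the Tanaka formula and the moment bound. Section \ref{s:mp} proves Theorem \ref{main}.

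\subsection*{Notation and conventions}
We fix $T>0$ and write $\lambda:=N^{1/4}$. The space $C_b^\infty$ consists of the bounded smooth functions on $\R$ whose derivatives are all bounded. We write $U\doteq U'$ if $U-U'$ is a martingale, and use the same symbol for differentials. For a path $\mu\in C([0,T],\M)$ we define
\begin{align*}
m_t&:=\mu_t(1),\\
M_t(\phi)&:=\mu_t(\phi)-\phi(0)-\frac12\int_0^t\mu_s(\phi'')\,ds,\\
I_t(\psi,h)&:=\iint\psi\big(\tfrac{x+y}2\big)h(x-y)\,\mu_t(dx)\mu_t(dy).
\end{align*}
These functionals carry a superscript $N$ when $\mu=\X^N$. We repeatedly use the bound
\begin{equation}\label{triv}
|I_t(\psi,h)|\le\|\psi\|_\infty\|h\|_\infty\,m_t^2 .
\end{equation}

\section{Martingales of the tilted flow}\label{s:mart}

In this section we show how martingales of the particles give martingales of the field.

From now on, $K$ denotes the diffusively rescaled flow $K_{Ns,Nt}(N^{1/2}x,N^{1/2}\,\cdot\,)$, and all particles start at the origin. The one-point motion $B$ is still Brownian. The two-point motion still satisfies \eqref{cov}, while \eqref{sticky} becomes
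\begin{equation}\label{stickyN}
|X_t-Y_t|\doteq\tfrac{2\lambda^2}\sigma V_t .
\end{equation}
For $k\in\{1,2\}$ and $f:\R^k\to\R$, put
\[
\hat f_t(\mathbf x):=e^{\lambda(x_1+\dots+x_k)-k\lambda^2t/2}f(x_1-\lambda t,\dots,x_k-\lambda t).
\]
With $K_t:=K_{0,t}(0,\cdot)$, definition \eqref{field} reads $(\X^N_t)^{\otimes k}(f)=K_t^{\otimes k}(\hat f_t)$. Let $(\mathcal F_t)$ be the filtration generated by $\X^N$, or equivalently by $(K_t)$.

\begin{lem}\label{cont}
For each $N$, the process $\X^N$ has a modification in $C([0,T],\M)$, and $\Ex[(m^N_t)^2]\le e^{\lambda^2t}$.
\end{lem}

\begin{proof}
Let $E_t=e^{\lambda B_t-\lambda^2t/2}$. Jensen's inequality gives $\Ex[(m_t^N)^2]\le\Ex[E_t^2]=e^{\lambda^2t}$. For $s<t$,
\[
\X^N_t(\phi)-\X^N_s(\phi)=\iint\big(\hat\phi_t(y)-\hat\phi_s(x)\big)\,K_s(dx)K_{s,t}(x,dy).
\]
The mean of the random probability measure $K_s(dx)K_{s,t}(x,dy)$ is the law of $(B_s,B_t)$. Bounding the integrand uniformly over $\|\phi\|_\infty+\operatorname{Lip}(\phi)\le1$ and using Jensen's inequality, we get
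\[
\Ex\big[d(\X^N_s,\X^N_t)^4\big]\le\Ex\big[\big(|E_t-E_s|+E_s|B_t-B_s-\lambda(t-s)|\big)^4\big]\le C_{N,T}\,(t-s)^2 .
\]
Kolmogorov's continuity theorem applies.
\end{proof}

We work with this modification throughout.

\begin{lem}\label{transfer}
Let $\mathbf X$ be the $k$-point motion, and let $f,g$ be Borel functions on $\R^k$ of at most polynomial growth. If $\hat f_t(\mathbf X_t)\doteq\int_0^t\hat g_s(\mathbf X_s)ds$, then
\[
(\X^N_t)^{\otimes k}(f)\doteq\int_0^t(\X^N_s)^{\otimes k}(g)\,ds\qquad\text{with respect to }(\mathcal F_t).
\]
\end{lem}

\begin{proof}
All terms are integrable, because each coordinate of $\mathbf X$ is a Brownian motion. Fix $s<t$. By the Markov property of $\mathbf X$, the hypothesis gives
\[
P^{(k)}_{t-s}\hat f_t-\hat f_s=\int_s^tP^{(k)}_{r-s}\hat g_r\,dr
\]
almost everywhere for the law of $\mathbf X_s$. That law is the mean of $K_s^{\otimes k}$, so almost surely we may integrate this identity against $K_s^{\otimes k}$. It remains to note that
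\[
\Ex\big[K_r^{\otimes k}(F)\mid\mathcal F_s\big]=K_s^{\otimes k}\big(P^{(k)}_{r-s}F\big),\qquad r\ge s,
\]
since $K_r=K_sK_{s,r}$ and $K_{s,r}$ is independent of $\mathcal F_s$.
\end{proof}

We check the hypothesis of Lemma \ref{transfer} by It\^o's formula. The local martingales that arise are always true martingales: their integrands grow at most exponentially in the Brownian motions $X,Y$, and their integrators have brackets dominated by $2\,dt$. Define
\[
Q^N_t(\psi):=\lambda^2\int_0^t\!\iint\ind_{\{x=y\}}\psi(x)\,\X^N_s(dx)\X^N_s(dy)\,ds,
\qquad \phi_N:=\phi+\lambda^{-1}\phi'.
\]

\begin{lem}\label{qv}
For $\phi\in C_b^\infty$, the process $M^N(\phi)$ is a continuous square-integrable martingale with $\langle M^N(\phi)\rangle=Q^N(\phi_N^2)$. Moreover $\X_t^N(1+x^2)\doteq\int_0^tm^N_s\,ds$.
\end{lem}

\begin{proof}
Differentiation gives
\[
\big(\partial_t+\tfrac12\partial_x^2\big)\hat\phi_t=\tfrac12\hat{(\phi'')}_t,\qquad \partial_x\hat\phi_t=\lambda\hat{(\phi_N)}_t .
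\]
So Lemma \ref{transfer} applies with $k=1$, $f=\phi$ and $g=\frac12\phi''$, both for $\phi\in C_b^\infty$ and for $\phi=1+x^2$. Together with Lemma \ref{cont}, this proves everything except the formula for the bracket.

By \eqref{cov} and the product rule, Lemma \ref{transfer} also applies with $k=2$ and
\[
f=\phi\otimes\phi,\qquad g=\tfrac12(\phi''\otimes\phi+\phi\otimes\phi'')+\lambda^2\ind_{\{x=y\}}\phi_N(x)^2 .
\]
Thus $\X^N_t(\phi)^2\doteq\int_0^t\X^N_s(\phi)\X^N_s(\phi'')ds+Q^N_t(\phi_N^2)$. Comparing this with It\^o's formula for the square of the semimartingale $\X^N(\phi)$ identifies the bracket.
\end{proof}

\section{A Tanaka formula for the quadratic variation}\label{s:tanaka}

This section contains the identity on which the proof rests. With $h_\e$ and $\rho_\e$ as in \eqref{h}, define
\begin{equation}\label{A}
A^\e_t(\psi):=\int_0^tI_s(\psi,\rho_\e)\,ds+I_t(\psi,h_\e)-\frac14\int_0^tI_s(\psi'',h_\e)\,ds,
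\qquad
\sigma_{N,\e}:=\Big(\frac1\sigma+\frac1{2\e\lambda^2}\Big)^{-1}.
\end{equation}
The last two terms of $A^\e_t(\psi)$ are $O(\e\sup_{s\le t}m_s^2)$ by \eqref{triv}. Also $\sigma_{N,\e}\le\sigma$, and $\sigma_{N,\e}\to\sigma$ as $N\to\infty$ for fixed $\e$.

\begin{prop}[Tanaka formula]\label{key}
For all $N\ge1$, $\e>0$ and $\phi\in C_b^\infty$, the process
\[
M^N_t(\phi)^2-\sigma_{N,\e}\,A^{N,\e}_t(\phi_N^2)
\]
is a continuous martingale that starts at $0$.
\end{prop}

\begin{proof}
Let $D=X-Y$ and $S=(X+Y)/2$. By \eqref{cov},
\[
d\langle D\rangle=2(dt-dV),\qquad d\langle S\rangle=\tfrac12(dt+dV),\qquad \langle D,S\rangle=0 .
\]
By Tanaka's formula, the martingale part of $|D|$ is $\int\operatorname{sgn}(D)\,dD$. Hence $\langle|D|\rangle=\langle D\rangle$ and $\langle|D|,S\rangle=0$. The drift of $|D|$ is given by \eqref{stickyN}.

On $[0,\infty)$ the function $h_\e$ is smooth, with $h_\e'(0+)=\frac12$ and $h_\e''=-\rho_\e$. Since $dV$ is carried by $\{D=0\}$, It\^o's formula applied to $|D|$ gives
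\begin{equation}\label{hD}
dh_\e(D)\doteq\frac{\lambda^2}\sigma\,dV-\rho_\e(D)(dt-dV)=\frac{\lambda^2}{\sigma_{N,\e}}\,dV-\rho_\e(D)\,dt .
\end{equation}

Now let $\psi\in C_b^\infty$ and $f(x,y)=\psi(\frac{x+y}2)h_\e(x-y)$. Then $\hat f_t(X_t,Y_t)=\Psi(t,S_t)h_\e(D_t)$, where
\[
\Psi(t,z)=e^{2\lambda z-\lambda^2t}\psi(z-\lambda t),\qquad
\big(\partial_t+\tfrac14\partial_z^2\big)\Psi=\tfrac14e^{2\lambda z-\lambda^2t}\psi''(z-\lambda t).
\]
Apply the product rule. There is no cross variation, because $\langle|D|,S\rangle=0$. The $dV$ term in the drift of $\Psi(t,S_t)$ does not contribute, because $h_\e(0)=0$. By \eqref{hD}, the hypothesis of Lemma \ref{transfer} therefore holds with
\[
g(x,y)=\frac{\lambda^2}{\sigma_{N,\e}}\ind_{\{x=y\}}\psi(x)-\psi\big(\tfrac{x+y}2\big)\rho_\e(x-y)+\tfrac14\psi''\big(\tfrac{x+y}2\big)h_\e(x-y).
\]
The conclusion of that lemma is $Q^N(\psi)\doteq\sigma_{N,\e}A^{N,\e}(\psi)$. Take $\psi=\phi_N^2$ and use Lemma \ref{qv}. The initial value is $0$ because $\X^N_0=\delta_0$ and $h_\e(0)=0$.
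\end{proof}

\begin{lem}[Second moment]\label{mass}
For all $N\ge1$, we have $\Ex\big[\sup_{t\le T}(m^N_t)^2\big]\le8e^{\sigma^2T}$.
\end{lem}

\begin{proof}
The process $m^N=1+M^N(1)$ is a martingale, and $a(t):=\Ex[(m^N_t)^2]$ is bounded on $[0,T]$ by Lemma \ref{cont}. Use Proposition \ref{key} with $\phi=1$ and $\e=1/\sigma$. Then $\sigma h_\e\le\frac12$ and $\sigma\rho_\e\le\frac12\sigma^2$, so
\[
a(t)-1\le\frac12a(t)+\frac{\sigma^2}2\int_0^ta(s)\,ds .
\]
Gronwall's inequality gives $a(t)\le2e^{\sigma^2t}$, and Doob's inequality finishes the proof.
\end{proof}

\section{Solving the martingale problem}\label{s:mp}

We first reduce Theorem \ref{main} to its part (a). We then prove tightness and identify the limit points.

\subsection{From measures to H\"older spaces}

\begin{lem}\label{embed}
For $\alpha<-1$ and $\tau\ge0$, the space $C([0,T],\M)$ is continuously included in both $C([0,T],C^{\alpha,\tau}(\R))$ and $C^{\alpha,\tau}_{\mathfrak s}(\Lambda_T)$.
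\end{lem}

\begin{proof}
Let $\kappa=\min\{1,-1-\alpha\}>0$. If $\mu,\mu'\in\M$ have masses at most $R$, and $\|\phi\|_\infty+\|\phi'\|_\infty\le1$, then for $\ell\le1$
\[
|(\mu-\mu')(S^\ell_x\phi)|\le\min\big\{2R\ell^{-1},\ \ell^{-2}d(\mu,\mu')\big\}\le\ell^\alpha(2R)^{1-\kappa}d(\mu,\mu')^\kappa .
\]
Each time slice of $S^\ell_{(t,x)}\varphi$ has the form $\ell^{-2}S^\ell_x\phi$ with such a $\phi$, and the slices vanish outside an interval of length $2\ell^2$. So if $\mu,\mu'$ are now paths with masses at most $R$, both norms of $\mu-\mu'$ are at most
\[
2(2R)^{1-\kappa}\sup_{t\le T}d(\mu_t,\mu'_t)^\kappa .
\]
Finally, every path in $C([0,T],\M)$ is a uniform limit, for $d$, of paths $\sum_j\chi_j(t)f_j(x)dx$. Here $(\chi_j)$ is a fine smooth partition of unity on $[0,T]$, and $0\le f_j\in C_c^\infty(\R)$ approximates the path at a time in the support of $\chi_j$. The last bound therefore shows that the path belongs to both spaces, and that both inclusions are continuous.
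\end{proof}

\subsection{Tightness}
We use Aldous's criterion \cite{Ald78} in the following form. Let $U^N$ be continuous adapted real processes on $[0,T]$ such that $\sup_t|U^N_t|$ is tight. Suppose that $U^N_{\theta'_N}-U^N_{\theta_N}\to0$ in probability whenever $\delta_N\to0$ and $\theta_N\le\theta_N'\le(\theta_N+\delta_N)\wedge T$ are stopping times. Then $\{U^N\}$ is tight in $C[0,T]$.

\begin{prop}\label{tight}
The sequence $\{\X^N\}_{N\ge1}$ is tight in $C([0,T],\M)$.
\end{prop}

\begin{proof}
Fix $\phi\in C_b^\infty$, $\delta\le1$, and stopping times $\theta\le\theta'\le(\theta+\delta)\wedge T$. The functions $\phi_N^2$ and $(\phi_N^2)''$ are bounded uniformly in $N$. By optional stopping in Proposition \ref{key}, followed by \eqref{triv} and Lemma \ref{mass},
\[
\Ex\big[(M^N_{\theta'}(\phi)-M^N_\theta(\phi))^2\big]
=\sigma_{N,\e}\,\Ex\big[A^{N,\e}_{\theta'}(\phi_N^2)-A^{N,\e}_\theta(\phi_N^2)\big]\le C\Big(\frac\delta\e+\e\Big),
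\]
where $C$ depends only on $\phi,\sigma,T$. Choose $\e=\sqrt\delta$. The drift of $\X^N(\phi)$ changes by at most $\delta\|\phi''\|_\infty\sup_tm^N_t$ between $\theta$ and $\theta'$. Hence $\{\X^N(\phi)\}$ is tight in $C[0,T]$ by Aldous's criterion.

By Lemma \ref{qv}, $\X^N_t(1+x^2)$ is a nonnegative submartingale with mean $1+t$. The set
\[
\mathcal K_R:=\{\mu\in\M:\mu(1+x^2)\le R\}
\]
is compact. By Doob's inequality at rational times and continuity of paths, $\X^N$ stays in $\mathcal K_R$ on $[0,T]$ with probability at least $1-(1+T)/R$. On this compact set, countably many maps $\mu\mapsto\mu(\phi)$ with $\phi\in C_c^\infty(\R)$ separate points, and so generate the topology. Tightness follows from the first paragraph and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Identification of the limit points}
Let $\X$ be a limit in law of $\X^N$ along a subsequence, equipped with its natural filtration. From here on, $m,M,I,A^\e$ are evaluated at $\X$. By Lemma \ref{mass} and Fatou's lemma,
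\begin{equation}\label{masslim}
\Ex\Big[\sup_{t\le T}m_t^2\Big]<\infty .
\end{equation}

\begin{prop}\label{mp}
There is a predictable field $u\ge0$ with $\Ex\int_0^T\|u_t\|_{L^2}^2dt<\infty$ such that, almost surely, $\X_t(dx)=u_t(x)dx$ for almost every $t$. For each $\phi\in C_b^\infty$, the process $M(\phi)$ is a continuous square-integrable martingale with
\begin{equation}\label{bracket}
\langle M(\phi)\rangle_t=\sigma\int_0^t\!\int_\R\phi(x)^2u_s(x)^2\,dx\,ds .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: $N\to\infty$.} Fix $\e>0$. We claim that
\begin{equation}\label{limmart}
M(\phi)\quad\text{and}\quad M(\phi)^2-\sigma A^\e(\phi^2)\quad\text{are martingales.}
\end{equation}
View either process as a functional $\Phi$ of the path. Let $\Phi^N$ be the corresponding functional from Lemma \ref{qv} or Proposition \ref{key}, so that $\Phi^N(\X^N)$ is a martingale. The kernels in \eqref{A} are bounded and continuous, $\sigma_{N,\e}\to\sigma$, and $\phi_N^2\to\phi^2$ in $C^2$ norm. Therefore $\Phi^N(\mu^N)\to\Phi(\mu)$ uniformly in time whenever $\mu^N\to\mu$ in $C([0,T],\M)$. Moreover, uniformly in $N$,
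\begin{equation}\label{dom}
|\Phi^N_t(\mu)|+|\Phi_t(\mu)|\le C\Big(1+\sup_{s\le t}\mu_s(1)^2\Big).
\end{equation}

For $R>1$ let $\theta_R(\mu)=\inf\{t:\mu_t(1)\ge R\}\wedge T$. This functional is continuous at $\mu$ unless the nondecreasing map $R'\mapsto\theta_{R'}(\mu)$ jumps at $R$. So it is almost surely continuous at $\X$ for all but countably many $R$. Take such an $R$, times $s<t$, and a bounded continuous functional $G$ of the path up to time $s$. Then
\[
\Ex\big[\big(\Phi^N_{t\wedge\theta_R}-\Phi^N_{s\wedge\theta_R}\big)(\X^N)\,G(\X^N)\big]=0 .
\]
The integrand is bounded uniformly in $N$ by \eqref{dom}, so the identity passes to the limit. Now let $R\to\infty$, using \eqref{masslim} and dominated convergence. This proves \eqref{limmart}.

\smallskip
\noindent\textbf{Step 2: the density.} Take $\phi=1$ in \eqref{limmart}. Since $h_\e\ge0$, and $\rho_\e$ has Fourier transform $(1+\e^2k^2)^{-1}$, we obtain
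\[
\Ex\int_0^T\frac1{2\pi}\int_\R\frac{|\X_s(e^{ik\cdot})|^2}{1+\e^2k^2}\,dk\,ds=\Ex\int_0^TI_s(1,\rho_\e)\,ds\le\frac{\Ex[(m_T-1)^2]}\sigma .
\]
Let $\e\downarrow0$. By monotone convergence and Plancherel's theorem, $\X_s$ has a density $u_s\in L^2(\R)$ for almost every $(s,\omega)$, and $\Ex\int_0^T\|u_s\|_{L^2}^2ds<\infty$. A predictable version is $u_s(x)=\liminf_n(\rho_{1/n}*\X_s)(x)$, set to $0$ where this is infinite.

\smallskip
\noindent\textbf{Step 3: $\e\to0$.} For almost every $(s,\omega)$,
\[
I_s(\phi^2,\rho_\e)=\int\rho_\e(z)\int\phi\big(x-\tfrac z2\big)^2u_s(x)u_s(x-z)\,dx\,dz\longrightarrow\int\phi^2u_s^2\,dx,
\]
because the inner integral is continuous in $z$ and bounded by $\|\phi\|_\infty^2\|u_s\|_{L^2}^2$. By Step 2, this bound is integrable in $(s,\omega)$. The other two terms of $A^\e_t(\phi^2)$ are $O(\e\sup_sm_s^2)$. Thus $A^\e_t(\phi^2)\to\int_0^t\int\phi^2u_s^2\,dx\,ds$ in $L^1$ for each $t$, and \eqref{limmart} yields \eqref{bracket}.
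\end{proof}

The last step is the usual passage from the martingale problem to the equation \cite{KS88,BG97}. We give the argument in the class of densities just obtained, where the Dirac initial condition needs no special treatment.

\begin{prop}\label{uniq}
On an extension of the probability space there is a white noise $W$ such that, almost surely, $\X_t(dx)=\Z_t(x)dx$ for all $t\in(0,T]$, where $\Z$ is the solution \eqref{mild}.
\end{prop}

\begin{proof}
\textbf{Step 1: the noise.} By \eqref{bracket} and polarization, $M$ extends isometrically to a continuous orthogonal martingale measure with covariance measure $\sigma u_s(x)^2dx\,ds$, against which we integrate in the sense of \cite[Chapter 2]{Wal86}. Let $W'$ be an independent white noise, and set
\[
W(ds,dx):=\frac{\ind_{\{u_s(x)>0\}}}{\sigma^{1/2}u_s(x)}\,M(ds,dx)+\ind_{\{u_s(x)=0\}}W'(ds,dx).
\]
Its covariance measure is $dx\,ds$, so it is a white noise by L\'evy's characterization. Also $M(ds,dx)=\sigma^{1/2}u_s(x)W(ds,dx)$.

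\smallskip
\noindent\textbf{Step 2: the mild form.} Fix $t>0$ and $\phi\in C_c^\infty(\R)$, and let $\phi_s=p_{t-s}*\phi$, with $\phi_t=\phi$. For $s<s'\le t$,
\[
\X_{s'}(\phi_{s'})-\X_s(\phi_s)=M_{s'}(\phi_s)-M_s(\phi_s)+\frac12\int_s^{s'}\big[\X_r(\phi_s'')-\X_{s'}(\phi_r'')\big]dr .
\]
Sum this over a partition of $[0,t]$ and let the mesh tend to $0$. The last terms vanish in the limit, since $(r,s)\mapsto\X_r(\phi_s'')$ is continuous. The martingale terms converge in $L^2$, and we get
\[
\X_t(\phi)=(p_t*\phi)(0)+\sigma^{1/2}\int_0^t\!\int_\R(p_{t-s}*\phi)(y)\,u_s(y)\,W(ds,dy).
\]
By \eqref{mild} and the stochastic Fubini theorem, the same identity holds with $\Z$ in place of $\X$ and $u$.

\smallskip
\noindent\textbf{Step 3: uniqueness.} Let $b(t)=\Ex\|u_t-\Z_t\|_{L^2}^2$. This function is integrable on $[0,T]$, by Proposition \ref{mp} and because $\|p_t\|_{L^2}^2=(4\pi t)^{-1/2}$. Subtract the two identities of Step 2, apply the It\^o isometry, and sum over an orthonormal basis of $L^2(\R)$ contained in $C_c^\infty(\R)$. By Parseval's identity,
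\[
b(t)=\sigma\int_0^t\frac{b(s)}{\sqrt{4\pi(t-s)}}\,ds\qquad\text{for almost every }t .
\]
Since $\sigma\int_0^\infty e^{-\sigma^2r}(4\pi r)^{-1/2}dr=\frac12$, the finite number $J=\int_0^Te^{-\sigma^2t}b(t)dt$ satisfies $J\le J/2$. So $u=\Z$ almost everywhere. For $\phi\in C_c(\R)$, both $\X_t(\phi)$ and $\int\Z_t\phi\,dx$ are continuous in $t\in(0,T]$, so the two measures agree at every such $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cont} and Proposition \ref{tight}, $\{\X^N\}$ is a tight sequence in $C([0,T],\M)$. Every limit point starts at $\delta_0$ and, by Proposition \ref{uniq}, has the law of $\Z$. This proves (a). Parts (b) and (c) follow from Lemma \ref{embed}, since continuous maps preserve tightness and convergence in law.
\end{proof}

\begin{thebibliography}{DDP24b}

\bibitem[Ald78]{Ald78} D.~Aldous. Stopping times and tightness. \emph{Ann. Probab.} 6:335--340, 1978.

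\bibitem[BC95]{BC95} L.~Bertini and N.~Cancrini. The stochastic heat equation: Feynman--Kac formula and intermittence. \emph{J. Stat. Phys.} 78:1377--1401, 1995.

\bibitem[BEP91]{BEP91} M.~T. Barlow, S.~N. Evans and E.~A. Perkins. Collision local times and measure-valued processes. \emph{Canad. J. Math.} 43:897--938, 1991.

\bibitem[BG97]{BG97} L.~Bertini and G.~Giacomin. Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.} 183:571--607, 1997.

\bibitem[BLD20]{BLD20} G.~Barraquand and P.~Le Doussal. Moderate deviations for diffusion in time dependent random media. \emph{J. Phys. A} 53:215002, 2020.

\bibitem[CD14]{CD14} L.~Chen and R.~C. Dalang. H\"older-continuity for the nonlinear stochastic heat equation with rough initial conditions. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 2:316--352, 2014.

\bibitem[CD15]{CD15} L.~Chen and R.~C. Dalang. Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions. \emph{Ann. Probab.} 43:3006--3051, 2015.

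\bibitem[DDP24a]{DDP24a} S.~Das, H.~Drillick and S.~Parekh. KPZ equation limit of sticky Brownian motion. \emph{J. Funct. Anal.}, 2024. arXiv:2304.14279.

\bibitem[DDP24b]{DDP24b} S.~Das, H.~Drillick and S.~Parekh. Multiplicative SHE limit of random walks in space-time random environments. \emph{Probab. Theory Related Fields}, 2024. arXiv:2311.09151.

\bibitem[DPS26]{DPS26} H.~Drillick, S.~Parekh and F.~Sau. The critical KPZ scale for the averaging process. arXiv:2607.21443, 2026.

\bibitem[FH21]{FH21} F.~Flandoli and R.~Huang. Coagulation dynamics under environmental noise: scaling limit to SPDE. arXiv:2111.10859, 2021.

\bibitem[HR07]{HR07} A.~Hammond and F.~Rezakhanlou. The kinetic limit of a system of coagulating Brownian particles. \emph{Arch. Ration. Mech. Anal.} 185:1--67, 2007.

\bibitem[HW09]{HW09} C.~Howitt and J.~Warren. Consistent families of Brownian motions and stochastic flows of kernels. \emph{Ann. Probab.} 37:1237--1272, 2009.

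\bibitem[KS88]{KS88} N.~Konno and T.~Shiga. Stochastic partial differential equations for some measure-valued diffusions. \emph{Probab. Theory Related Fields} 79:201--225, 1988.

\bibitem[LDT17]{LDT17} P.~Le Doussal and T.~Thiery. Diffusion in time-dependent random media and the Kardar--Parisi--Zhang equation. \emph{Phys. Rev. E} 96:010102, 2017.

\bibitem[LJR04]{LJR04} Y.~Le Jan and O.~Raimond. Flows, coalescence and noise. \emph{Ann. Probab.} 32:1247--1315, 2004.

\bibitem[Par24a]{Par24a} S.~Parekh. Hierarchy of KPZ limits arising from directed random walk models in random media. arXiv:2401.06073, 2024.

\bibitem[Par24b]{Par24b} S.~Parekh. Moment-based approach for two erratic KPZ scaling limits. arXiv:2411.06571, 2024.

\bibitem[PSV77]{PSV77} G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}. Duke University, 1977.

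\bibitem[SSS14]{SSS14} E.~Schertzer, R.~Sun and J.~M. Swart. Stochastic flows in the Brownian web and net. \emph{Mem. Amer. Math. Soc.} 227(1065), 2014.

\bibitem[Tsa24]{Tsa24} L.-C. Tsai. Stochastic heat flow by moments. Preprint, 2024.

\bibitem[Wal86]{Wal86} J.~B. Walsh. An introduction to stochastic partial differential equations. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV--1984}, pages 265--439. Springer, 1986.

\end{thebibliography}

\end{document}
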